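\documentclass[prb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Selection of Structural Degrees of Freedom for Exact Canonical Averages\\ in Multicomponent Disordered Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For lattice systems at constant composition, short-range order can be estimated from a few special microscopic states built on a selected set of structural degrees of freedom (SDFs). The existing selection criterion treats pairs in a binary system, at second order in the inverse temperature $\beta$. We treat the exact canonical average in the thermodynamic limit, for any number of components, any composition, and decaying interactions on figures of up to $k$ sites. At sufficiently high temperature, an explicit geometric score determines both the mean-square and the worst-case error of every selection, up to constant factors. The expansion of order $\lfloor k/2\rfloor+1$ gives the mean-square error to relative accuracy $O(\beta)$, uniformly over all selections, and no lower order does so. Second order is therefore sufficient for pairs and triplets but fails for quadruplets. We obtain selection rules with proven guarantees and the sharp rate at which the optimal error decreases with the number of SDFs. We also restore a missing term in the earlier criterion.
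\end{abstract}

\maketitle

\section{Introduction}

In a substitutional crystal at fixed composition, the equilibrium structure along a coordination $r$ is measured by the canonical average
\begin{equation}
\label{eq:can}
\Braket{Q_r}_Z=Z^{-1}\sum_\sigma Q_r(\sigma)\,e^{-\beta E(\sigma)} .
\end{equation}
Here $Q_r$ is a correlation function, $Z$ is the partition function, and $\sigma$ runs over the configurations of the given composition. The dominant configurations change with temperature and interactions, and are usually found by sampling.\cite{mc,wl} Yuge and coworkers showed that in the disordered state the first two orders in $\beta$ can instead be written as\cite{ps}
\begin{equation}
\label{eq:ps}
\Braket{Q_r}_Z\simeq\Braket{Q_r}-C_r\beta E_r+\frac{\beta^2}{2}\sum_i\omega_iE_{r_i}^2 .
\end{equation}
The energies $E_r$ and $E_{r_i}$ belong to special microscopic states. These states and the coefficients are fixed by moments of the configurational density of states.\cite{mom}

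A cell of limited size can match only some of the correlation functions, or structural degrees of freedom (SDFs). Yuge and Ohta\cite{yo} proposed selecting them by minimizing the root-mean-square error of the last term of Eq.~\eqref{eq:ps} over a hypersphere of interactions. They treated a finite list of pairs in a binary system, and left multisite figures and multicomponent systems open. Their criterion also leaves the terms beyond $\beta^2$ uncontrolled. This matters because the selection error becomes small as more SDFs are kept, while those terms do not.

Related work addresses other quantities. The hypersphere average has been used to reduce the number of special states.\cite{yom} Truncation rules,\cite{zj} decaying priors\cite{prior} and variance decompositions\cite{bc} are established for the configurational energy. Hart and Reith\cite{hr} recently chose special quasirandom structures\cite{sqs} by their error in the random-alloy energy over many chemistries, without treating short-range order. Errors caused by a range cutoff have been bounded for gapped quantum systems.\cite{li} We know of no earlier two-sided bound on the error in Eq.~\eqref{eq:can} for an arbitrary selection of SDFs.

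Here we derive such bounds for multicomponent systems with multisite figures, to all orders in $\beta$, and use them to construct near-optimal selections.

\section{Derivation and Discussions}

\subsection{Selection error and geometric score}

Consider a box of $N$ sites of a $d$-dimensional Bravais lattice, with $q\ge2$ species whose fractions tend to $x_1,\dots,x_q>0$ as the box grows. Let $\Braket{\ }_0$ denote the average over independent occupations with these probabilities. Choose real site functions $1,\phi_1,\dots,\phi_{q-1}$ that are orthonormal for $\Braket{\ }_0$.\cite{sdg}

A \emph{figure} $\alpha$ is a set of $|\alpha|$ sites, $2\le|\alpha|\le k$, with a label $a(y)\in\{1,\dots,q-1\}$ at each site $y$. Put $\Phi_\alpha=\prod_{y\in\alpha}\phi_{a(y)}(\sigma_y)$. An SDF $j$ is an orbit of figures under the space group. Its number of figures per site, $D_j$, lies between $1$ and the order of the point group. The generalized Ising model reads
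\begin{equation}
E=N\sum_jD_jJ_jQ_j,\qquad Q_j=\frac1{ND_j}\sum_{\alpha\in j}\Phi_\alpha ,
\end{equation}
where the figures lie in the box. We impose no cutoff on their diameter. Quantities attached to an SDF are also indexed by its figures.

Fix a pair coordination $r$. We call its pairs \emph{$r$-bonds}, and let $R$ be the set of SDFs given by all their labelings. Put
\[
\theta_j=-\beta J_j,\qquad \partial_j=\partial/\partial\theta_j,\qquad m_j(\theta)=\lim_{N\to\infty}\Braket{Q_j}_Z .
\]
The existence of the limit is shown below. Our target is the vector $m_R=(m_i)_{i\in R}$, which is equivalent to the set of all pair probabilities in coordination $r$.

To specify how interactions decay, fix $p>d$ and $\mu\ge0$, and put $w(\ell)=(1+\ell)^{-p}$. If $\ell_1\ge\ell_2\ge\cdots$ are the edge lengths of a minimal spanning tree of $\alpha$, let
\begin{equation}
t_\alpha=e^{-\mu\diam\alpha}\prod_{n=1}^{|\alpha|-1}w(\ell_n).
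\end{equation}
Take any scales $\rho_j$ with $\lambda t_j\le\rho_j\le t_j$, where $\lambda>0$ is fixed. The admissible interactions are $J_j=\rho_j\xi_j$ with $|\xi_j|\le1$. For averages $\E$ over interactions, the $\xi_j$ are independent and have a common law with zero mean and infinite support.

Let $K$ be the selected set. A special state built on $K$, with its other correlations at the random value zero, has an energy that depends only on $J_K=(J_j)_{j\in K}$. We therefore allow \emph{every} predictor $g(J_K)$, and define the mean-square and worst-case errors by
\begin{equation}
\Delta(K)^2=\inf_g\E\,|m_R-g(J_K)|^2,\qquad
W(K)=\inf_g\sup_J|m_R-g(J_K)| .
\end{equation}
Lower bounds on these errors apply to any number of special states built on $K$. Let $m_R^{[n]}$ be the Taylor polynomial of $m_R$ of degree $n$ in $\theta$, and let $\Delta_n(K)$ be $\Delta(K)$ with $m_R^{[n]}$ in place of $m_R$. The criterion of Ref.~\onlinecite{yo} corresponds to $n=2$.

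Let $\mathcal P(\alpha)$ be the set of partitions of $\alpha$ into blocks of at least two sites, including the partition with one block. Blocks inherit their labels. Write $|\pi|$ for the number of blocks of $\pi$. Put $\eta(\pi)=1$ if some block is an $r$-bond, and $\eta(\pi)=0$ otherwise. The \emph{score} $s_\alpha$ is defined by
\begin{equation}
\label{eq:score}
S_\alpha=\max_{\pi\in\mathcal P(\alpha)}\beta^{|\pi|-\eta(\pi)}\prod_{B\in\pi}t_B,\qquad s_\alpha=\beta\,t_\alpha S_\alpha .
\end{equation}

Below, $c$, $C$ and $\beta_0<1$ are positive constants. They depend only on the lattice, the composition, the site functions, $k$, $r$, $p$, $\mu$, $\lambda$ and the law of $\xi_j$. In particular, they do not depend on $K$ or $\beta$. We write $X\asymp Y$ for $cY\le X\le CY$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\nu=\lfloor k/2\rfloor+1$. There is $\beta_0$ such that the following hold for $0<\beta\le\beta_0$.}

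\emph{(i) For every set $K$,}
\begin{equation}
\label{eq:main}
\Delta(K)^2\asymp\sum_{j\notin K}s_j^2,\qquad W(K)\asymp\sum_{j\notin K}s_j .
\end{equation}
\emph{The upper bound on $W$ is achieved by setting the omitted interactions to zero.}

\emph{(ii) For every $K$ and every $n\ge\nu$,}
\begin{equation}
\label{eq:rel}
|\Delta_n(K)-\Delta(K)|\le(C\beta)^{n-\nu+1}\Delta(K).
\end{equation}

\emph{(iii) For $n<\nu$, the infimum of $\Delta_n(K)/\Delta(K)$ over finite sets $K$ is zero.}
\medskip

We first bound the cumulants at fixed composition. We then estimate the sensitivity of $m_R$ to one interaction from both sides, and finally sum over the omitted SDFs.

\subsection{Cumulants at constant composition}

Introduce an auxiliary ensemble with free composition, obtained by weighting $\Braket{\ }_0$ with
\[
\exp\Big(\sum_{y,a}h_a\phi_a(\sigma_y)+\sum_\alpha\theta_\alpha\Phi_\alpha\Big).
\]
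For the moment we regard the fields $h_a$ as the coefficients $\theta_\alpha$ of one-site figures, with $t_\alpha=1$. Put $\|\theta\|=\sup_\alpha|\theta_\alpha|/t_\alpha$. For a figure $B$ of $b\le k$ sites, let $u_B$ be the joint cumulant of its site functions $Y_1,\dots,Y_b$ in this ensemble. Its Taylor series is
\begin{equation}
\label{eq:series}
u_B=\sum_{n\ge1}\frac1{n!}\sum_{\alpha_1,\dots,\alpha_n}\theta_{\alpha_1}\cdots\theta_{\alpha_n}\,
\kappa_0(Y_1,\dots,Y_b,\Phi_{\alpha_1},\dots,\Phi_{\alpha_n}),
\end{equation}
where $\kappa_0$ is the joint cumulant for $\Braket{\ }_0$.

\medskip
\noindent\textbf{Lemma 1.} \emph{For complex $\theta$ with $\|\theta\|\le c$, the absolute values of the terms of Eq.~\eqref{eq:series}, summed over the infinite lattice, add up to at most $Ct_B$.}
\medskip

High-temperature decay estimates of this kind are classical.\cite{dis,gross} We include a proof because we need exactly the same weight $t$ for interactions and cumulants.

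\emph{Proof.} We use the tree bound of F\'eray, M\'eliot and Nikeghbali.\cite{fmn} For $n$ bounded functions of independent site variables, it states that $|\kappa_0|$ is at most $2^{n-1}$ times the product of their sup norms times the number of spanning trees of their overlap graph. In this graph, two functions are adjacent when their sets of sites intersect.

There are $(n+b)^{n+b-2}$ trees on the $n+b$ arguments in Eq.~\eqref{eq:series}. Fix one. The figures compatible with it form a connected cover of $B$, so $\sum_l\diam\alpha_l\ge\diam B$. This supplies the factor $e^{-\mu\diam B}$.

For each $\alpha_l$, fix its number of sites, its labels and the combinatorial type of its minimal spanning tree. For each edge of the fixed tree, specify one pair of coinciding sites. There are at most $C^{n+b}$ such choices. Identifying the coinciding sites produces a single tree with $e\le kn$ edges, each weighted by $w$ of its length. Exactly $b$ of its vertices are pinned at the sites of $B$. We sum over all positions of the others.

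Let $\ell_1\ge\dots\ge\ell_{b-1}$ be the edge lengths of a minimal spanning tree of $B$. Then $B$ contains $i+1$ sites at mutual distance at least $\ell_i$: delete the $i$ longest edges and take one site from each component.

For given positions, we cut $b-1$ edges of the large tree one at a time. Before the $i$th cut there are $i$ components, so two of these $i+1$ sites lie in the same component. The path between them has an edge of length at least $\ell_i/e$, which we cut. Its weight is at most $w(\ell_i/e)\le(kn)^pw(\ell_i)$. At the end, each component contains exactly one pinned vertex.

There are at most $(kn)^{b-1}$ lists of cut edges. For each list, summing the uncut weights over positions gives $\Omega^{e-b+1}$, where $\Omega=\sum_yw(|y|)<\infty$. The terms of order $n$ therefore contribute at most
\[
\frac{(n+b)^{n+b-2}}{n!}\,C^{n+b}\|\theta\|^n(kn)^{(p+1)(b-1)}\,t_B .
\]
This is summable in $n$ for small $\|\theta\|$. $\square$

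\medskip
We now separate $h$ from $\theta$ again. Orthonormality gives $\Braket{\phi_a}=h_a$ plus terms of at least second order in $(h,\theta)$. The analytic implicit function theorem yields an analytic $h(\theta)=O(\|\theta\|^2)$, real for real $\theta$, at which all $\Braket{\phi_a}$ vanish.

The usual equivalence of ensembles identifies this state with the canonical one, as follows. The finite-box series are subseries of Eq.~\eqref{eq:series}. By dominated convergence, the auxiliary log-partition function per site tends to an analytic $P(h,\theta)$, with derivatives $\Braket{\phi_a}$ and $D_j\Braket{\Phi_\alpha}$, $\alpha\in j$. At $h=h(\theta)$ the mean composition tends to $x$, and its variance is $O(1/N)$ by Lemma 1. Hence some composition within $o(1)$ of $x$ has probability at least $(N+1)^{-q}/2$.

Changing one atom changes the weight by a bounded factor. Counting such changes in both directions shows that adjacent compositions near $x$ have probabilities of bounded ratio. The prescribed composition thus has probability $\exp[-o(N)]$, and the field term on it is $o(N)$. So $N^{-1}\ln Z$ tends to $\psi(\theta)=P(h(\theta),\theta)$ plus a constant. By convexity the derivatives converge too, giving $D_jm_j=\partial_j\psi=D_j\Braket{\Phi_\alpha}$.

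From now on $u_B$ is evaluated at $h(\theta)$. Since one-site cumulants vanish and mixed derivatives of $\psi$ commute,
\begin{equation}
\label{eq:part}
m_\alpha=\sum_{\pi\in\mathcal P(\alpha)}\prod_{B\in\pi}u_B,\qquad D_i\,\partial_jm_i=D_j\,\partial_im_j .
\end{equation}

\subsection{Sensitivity to a single SDF}

Because $h(\theta)=O(\|\theta\|^2)$ and $\Phi_B$ is orthogonal to one-site functions, the field does not enter $m_B$ through second order:
\begin{equation}
\label{eq:second}
m_B=\theta_B+\frac12\sum_{\gamma,\gamma'}\theta_\gamma\theta_{\gamma'}\Braket{\Phi_B\Phi_\gamma\Phi_{\gamma'}}_0+O(\|\theta\|^3).
\end{equation}
The triple moment factorizes over sites, and vanishes if any site belongs to exactly one of the three figures. Disjoint $\gamma,\gamma'$ contribute only when they partition $B$, and these are exactly the terms subtracted in forming $u_B$.

Admissible interactions have $\|\theta\|\le\beta$. Lemma 1 and Cauchy's estimates therefore give, for $i\in R$,
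\begin{align}
u_B&=\theta_B+O(\beta^2t_B),\qquad
\partial_iu_B=[B\in i]+L_{iB}+O(\beta^2t_B),\label{eq:u}\\
L_{iB}&=\sum_{\gamma\in i}\ \sum_{\gamma':\,\gamma'\cap\gamma\ne\emptyset}\theta_{\gamma'}\Braket{\Phi_B\Phi_\gamma\Phi_{\gamma'}}_0=O(\beta t_B),\label{eq:L}
\end{align}
where $[\ ]$ is the Iverson bracket.

\medskip
\noindent\textbf{Lemma 2.} \emph{For $\beta\le\beta_0$, admissible interactions and $n\ge\nu$,}
\begin{equation}
\label{eq:up}
|\partial_jm_R|\le CS_j,\qquad |\partial_j(m_R-m_R^{[n]})|\le(C\beta)^{n-\nu+1}S_j .
\end{equation}
\emph{Now set $\xi_j=0$. Let the other $\xi_l$ be independent, each having either the given law or its equal mixture with a point mass at zero. Then}
\begin{equation}
\label{eq:low}
\E\,|\partial_jm_R^{[\nu]}|\ge cS_j .
\end{equation}

\emph{Proof.} By Eq.~\eqref{eq:part}, it suffices to study $\partial_im_\alpha$ for $\alpha\in j$ and $i\in R$. Equations~\eqref{eq:part}, \eqref{eq:u} and \eqref{eq:L} give
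\begin{equation}
\label{eq:F}
\partial_im_\alpha=F_i+O(\beta S_\alpha),\qquad
F_i=\sum_{\pi\in\mathcal P(\alpha)}\sum_{B\in\pi}\big([B\in i]+L_{iB}\big)\prod_{B'\in\pi\setminus\{B\}}\theta_{B'} .
\end{equation}
Since $|F_i|\le CS_\alpha$, the first bound follows. By Cauchy's estimates, the terms of degree at least $n$ in $\partial_im_\alpha$ add up to at most $(C\beta)^n\max_\pi\prod_{B\in\pi}t_B$. Every partition has $|\pi|\le\nu-1$, so the second bound follows.

For Eq.~\eqref{eq:low} we must exclude cancellations, because triple moments in multicomponent systems have both signs. We will find $i\in R$ and a monomial of $F_i$ with three properties: it does not contain $\theta_j$, its coefficient is at least $1$, and its value at $\theta=\beta\rho$ is at least $cS_\alpha$.

Define the \emph{size} of a monomial as the total number of sites of its factors. A nonzero term of Eq.~\eqref{eq:L} has $B\subset\gamma\cup\gamma'$ and $\gamma\cap\gamma'\ne\emptyset$, so $|\gamma'|\ge|B|-1$. Monomials arising from $L_{iB}$ thus have size at least $|\alpha|-1$. Those arising from $[B\in i]$ have size $|\alpha|-2$. Let $\pi$ attain the maximum in Eq.~\eqref{eq:score}.

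Suppose first that $\pi$ contains an $r$-bond $B$. Take $i$ to be its SDF, and take the monomial $\prod_{B'\ne B}\theta_{B'}$. Its size is $|\alpha|-2$, so it receives only positive contributions, and it has all three properties.

Suppose next that $\pi$ contains no $r$-bond. Pick a block $B$ and sites $y,y'\in B$ at distance $\diam B$. The vectors of $r$-bonds come in opposite pairs, so one of them, $v$, satisfies $v\cdot(y-y')\ge0$. Move $y$ to $y+v$, keeping its label. The resulting figure $B^*$ has the same number of sites and a strictly larger diameter. No distance changes by more than $|v|$, so $t_{B^*}\ge ct_B$. Let $i$ be the SDF of the $r$-bond carrying the label of $y$ at both ends. The term $\gamma=\{y,y+v\}$, $\gamma'=B^*$ of Eq.~\eqref{eq:L} contributes $1$ to the coefficient of
\begin{equation}
\label{eq:mono}
\theta_{B^*}\prod_{B'\in\pi\setminus\{B\}}\theta_{B'} .
\end{equation}

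This monomial has size $|\alpha|$. Any other contribution to it comes from a block $B_1$ of a partition $\pi_1$, with $|\gamma'|=|B_1|$. There are two possibilities.

If $\gamma'$ and $B_1$ occupy different sites, they differ by moving one site along $\gamma$. Every site is then covered exactly twice, so the triple moment is $0$ or $1$.

If they occupy the same sites, the contribution may be negative. In that case the blocks of $\pi_1$ are congruent, ignoring labels, to the factors of Eq.~\eqref{eq:mono}. Hence $|\pi_1|=|\pi|$, the product of the weights $t$ for $\pi_1$ is at least $c$ times that for $\pi$, and the sum of block diameters is strictly larger. We replace $\pi$ by $\pi_1$ and repeat the construction of Eq.~\eqref{eq:mono}. No partition can recur, so the process stops within $|\mathcal P(\alpha)|\le C$ steps. The final monomial has no negative contribution, and its value is at least $cS_\alpha$. Each of its factors has fewer sites or a larger diameter than $\alpha$, so none is $\theta_j$.

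Finally, condition on the variables of the chosen monomial and of all subfigures of $\alpha$. Any other variable enters $F_i$ only through the linear forms $L_{iB}$, and has mean zero. The conditional expectation therefore deletes its terms and leaves the other coefficients unchanged. What remains is a polynomial of bounded degree in a bounded number of the $\xi_l$, whose laws have infinite support. By equivalence of norms in finite dimension, its $L^1$ norm is at least $c$ times the modulus of each coefficient. Thus $\E|F_i|\ge cS_\alpha$. Equations~\eqref{eq:up} and \eqref{eq:F} now give Eq.~\eqref{eq:low} for small $\beta_0$. $\square$

\subsection{Proof of the Theorem}

We use the orthogonal decomposition of Hoeffding.\cite{hoef} A square-integrable function $H$ of the independent $\xi_j$ is a sum of orthogonal components indexed by finite sets $A$ of SDFs. If $V_A$ are their squared norms, then
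\begin{equation}
\label{eq:anova}
\|H\|_K^2:=\E\,\big|H-\E[H\,|\,J_K]\big|^2=\sum_{A\not\subset K}V_A,\qquad
I_j(H):=\E\,\mathrm{Var}_{\xi_j}H=\sum_{A\ni j}V_A .
\end{equation}
Here $\|\cdot\|_K$ is a seminorm with $\Delta(K)=\|m_R\|_K$, and $I_j$ is the unnormalized total sensitivity index.\cite{sobol} Counting how often each $A$ occurs gives
\begin{equation}
\label{eq:es}
\frac1\nu\sum_{j\notin K}I_j(H)\le\|H\|_K^2\le\sum_{j\notin K}I_j(H).
\end{equation}
The right inequality is that of Efron and Stein\cite{es} and holds for all $H$. The left one holds for polynomials of degree at most $\nu$, since then $|A|\le\nu$.

We have $I_j(H)\le\beta^2\rho_j^2\sup|\partial_jH|^2$. Put $\Sigma^2=\sum_{j\notin K}s_j^2$. Equations~\eqref{eq:up} and \eqref{eq:es} give
\[
\Delta(K)\le C\Sigma,\qquad |\Delta_n(K)-\Delta(K)|\le(C\beta)^{n-\nu+1}\Sigma\quad(n\ge\nu).
\]
The variance of a polynomial of degree at most $\nu$ in $\xi_j$ is at least $c$ times the square of its linear coefficient. Equation~\eqref{eq:low} thus gives $I_j(m_R^{[\nu]})\ge cs_j^2$, and so $\Delta_\nu(K)\ge c\Sigma$. For small $\beta_0$ it follows that $\Delta(K)\ge c\Sigma$. This proves (ii) and the first part of (i).

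The upper bound on $W$ follows by integrating Eq.~\eqref{eq:up} while the omitted interactions are scaled to zero. For the lower bound, put each omitted SDF into a set $U$ independently with probability $1/2$. Set $\xi=0$ on $U$, and draw the other variables from the given law. Applying Eq.~\eqref{eq:low} conditionally on $j\in U$, and averaging, shows that some outcome and some $i\in R$ satisfy
\[
\sum_{j\in U}\beta\rho_j\,|\partial_jm_i^{[\nu]}|\ge c\sum_{j\notin K}s_j .
\]
Now set $\xi_j=\pm u$ on $U$, with signs that make these terms add. Then $m_i^{[\nu]}$ is a polynomial in $u$ of degree at most $\nu$, whose linear coefficient is the left-hand side. It therefore varies by at least $c\sum_{j\notin K}s_j$ over $-1\le u\le1$. By Eq.~\eqref{eq:up}, the remainder $m_i-m_i^{[\nu]}$ varies by at most $C\beta\sum_{j\notin K}s_j$. Since $J_K$ is constant on this segment, every predictor errs somewhere by at least half the variation of $m_i$. This completes (i).

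For (iii), let $\alpha\in j$ consist of $\nu-1$ widely separated translates of a fixed pair that is not an $r$-bond. Let $K$ contain every SDF except $j$. By (i), $\Delta(K)\ge c\beta^\nu t_j$ for all separations. In $\partial_im_\alpha$, the partition into these pairs contributes only at degree $\nu-1$ and higher, by Eq.~\eqref{eq:u}. It is therefore absent from $\partial_jm_R^{[n]}$ when $n<\nu$. Every other partition has a block meeting two of the pairs, so its contribution tends to zero as the separations grow. Hence $\Delta_n(K)/\Delta(K)\to0$. By Eq.~\eqref{eq:anova}, both errors are limits along finite sets increasing to $K$, which proves (iii). $\square$

\medskip
The failure of second order for $k\ge4$ has a simple origin. A quadruplet made of two distant pairs acts on either pair like a pair interaction proportional to the correlation of the other. Its influence on $m_R$, per unit interaction, does not decay with the separation. Unless one pair is an $r$-bond, this influence first appears at order $\beta^3$.

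\subsection{Selection rules}

Suppose that $M$ SDFs may be kept. The Theorem gives four rules, none of which uses the actual values of the interactions.

(a) Keep the $M$ largest scores $s_j$. By Eq.~\eqref{eq:main}, this one set minimizes both $\Delta$ and $W$ up to constant factors.

(b) Keep the set $K^*$ of the $M$ largest indices $I_j(m_R^{[\nu]})$. It minimizes the sum in Eq.~\eqref{eq:es}, so Eq.~\eqref{eq:rel} gives
\begin{equation}
\Delta(K^*)\le\sqrt\nu\,(1+C\beta)\inf_{|K|=M}\Delta(K).
\end{equation}

(c) Within a finite pool of candidates, minimize $\Delta_\nu(K)^2+\epsilon|K|$ for a chosen $\epsilon>0$. By Eq.~\eqref{eq:anova}, this means collecting a gain $V_A$ for each $A\subset K$ at a cost $\epsilon$ per element. That is the selection problem of Rhys, which is solved by one minimum cut.\cite{rhys} The result minimizes $\Delta_\nu$ among subsets of its own size, and hence minimizes the exact error among them within a factor $1+C\beta$.

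(d) To remove the dependence on temperature, write $s_j=\max_{0\le n<\nu}\beta^{n+1}s_j^{(n)}$ by grouping partitions according to $n=|\pi|-\eta(\pi)$. The numbers $s_j^{(n)}$ do not depend on $\beta$. Let $K^\circ$ be the union over $n$ of the sets of $M$ largest $s_j^{(n)}$. Bounding the maximum by the sum gives $\sum_{j\notin K^\circ}s_j^a\le\nu\sum_{j\notin K}s_j^a$ for $a=1,2$ and all $|K|=M$. Thus one set of at most $\nu M$ SDFs matches the best $M$-element set, up to a constant factor, at every $\beta\le\beta_0$.

\subsection{Pairs, triplets and the hypersphere criterion}

For $k\le3$ we have $\nu=2$, and the criterion takes a closed form. Fix $\gamma\in i$ for each $i\in R$, and put
\begin{equation}
a^{(i)}_{jl}=\sum_{\alpha\in j}\sum_{\alpha'\in l}\Braket{\Phi_\gamma\Phi_\alpha\Phi_{\alpha'}}_0,\qquad
b^{(i)}_{jl}=(\E\xi^2)\,\rho_j\rho_l\,a^{(i)}_{jl}.
\end{equation}
Choose a law with $\E\xi^4=3(\E\xi^2)^2$, so that its fourth moments are proportional to those on a hypersphere. For $K\supset R$, Eqs.~\eqref{eq:second} and \eqref{eq:rel} give
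\begin{equation}
\label{eq:closed}
\Delta(K)^2=\big[1+O(\beta)\big]\,\frac{\beta^4}{2}\sum_{i\in R}\ \sum_{(j,l)\notin K\times K}\big(b^{(i)}_{jl}\big)^2 ,
\end{equation}
uniformly in $K$. Rule (b) then ranks the SDFs outside $R$ independently of temperature.

Three pairs have a nonzero triple moment only if they form a triangle or coincide. For a binary system, with $z=x_1x_2$, this gives
\[
a_{jl}=\frac{c_{rjl}}{D_r}+\frac{1-4z}{z}\,[r=j=l],
\]
where $c_{rjl}$ counts the triples of vectors from coordinations $r,j,l$ that sum to zero. With scales proportional to $1/D_j$ on the first $f$ coordinations, that block of $b$ is proportional to the third-moment matrix $\mathbf A$ of Ref.~\onlinecite{yo}.

For $q$ components, a triangle contributes only Kronecker deltas of labels, so $a^{(i)}_{jl}$ factorizes into $c_{rjl}/D_r$ and a label factor, except when all three pairs coincide. Suppose that $k=2$, that the scales do not depend on labels, and that whole coordinations are selected. Then the sum in Eq.~\eqref{eq:closed} is a constant multiple of the binary one. Its minimizers depend on neither the number of components nor the composition.

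The hypersphere error $G$ of Ref.~\onlinecite{yo} is the error of dropping the omitted terms from the quadratic form. On $S^{f-1}$, the average of $X_aX_bX_cX_d$ is $(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/[f(f+2)]$. As in Ref.~\onlinecite{yom}, this yields a trace term and a Frobenius term:
\begin{equation}
\label{eq:G}
f(f+2)\,G^2=\Big(\sum_{j\notin K}A_{jj}\Big)^2+2\sum_{j,l\notin K}A_{jl}^2+4\sum_{j\notin K,\ l\in K}A_{jl}^2 .
\end{equation}
The first term is a known bias, which is removed by adding a constant to the predictor. The other two correspond to Eq.~\eqref{eq:closed}.

The last term of Eq.~\eqref{eq:G} is missing from the second line of Eq.~(7) of Ref.~\onlinecite{yo}, and it can change the selection. For the equiatomic binary fcc lattice with $r=1$ and $f=4$, we have $D=(6,3,12,6)$ and
\[
(c_{1jl})=\begin{pmatrix}48&24&48&12\\24&0&24&0\\48&24&48&48\\12&0&48&0\end{pmatrix},\qquad
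\mathbf A\propto\Big(\frac{3c_{1jl}}{D_jD_l}\Big)=\begin{pmatrix}4&4&2&1\\4&0&2&0\\2&2&1&2\\1&0&2&0\end{pmatrix}.
\]
For $K=\{1,2\}$, $\{1,3\}$ and $\{1,4\}$, Eq.~\eqref{eq:G} gives $55$, $100$ and $115$ in these units. Without the last term it gives $19$, $0$ and $19$, which selects the wrong set and assigns it no error.

\subsection{Optimal rate of convergence}

Finally, take pure power-law decay, $\mu=0$, and fix $\beta\le\beta_0$. In this subsection constants may depend on $\beta$. We show that for large $M$
\begin{equation}
\label{eq:rate}
\inf_{|K|=M}\Delta(K)\asymp M^{1/2-\zeta}(\ln M)^{\tau\zeta},\qquad
\inf_{|K|=M}W(K)\asymp M^{1-\zeta}(\ln M)^{\tau\zeta},
\end{equation}
where
\[
(\zeta,\tau)=\begin{cases}(2p/d,\ k-2),&k=2,3,\\ (p/d,\ \lfloor k/2\rfloor-2),&k\ge4.\end{cases}
\]

It suffices to show that the number of scores above a small $\epsilon$ is of order $\epsilon^{-1/\zeta}\ln^\tau(1/\epsilon)$. The $M$th largest score is then of order $(M/\ln^\tau M)^{-\zeta}$, and Eq.~\eqref{eq:rate} follows from Eq.~\eqref{eq:main} because $\zeta>1$. Grouping lattice vectors into dyadic shells gives the elementary count
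\begin{equation}
\label{eq:count}
\#\Big\{(v_1,\dots,v_n):\prod_lw(|v_l|)\ge\epsilon\Big\}\asymp\epsilon^{-d/p}\ln^{n-1}(1/\epsilon).
\end{equation}
It remains valid when the vectors are confined to a fixed half-space, which we use to keep sites distinct in lower bounds.

The one-block partition gives a score of order $t_\alpha^2$. The edge vectors of a spanning tree determine an SDF up to boundedly many choices, and a minimal spanning tree maximizes the product of the weights $w$. Equation~\eqref{eq:count} therefore gives a count of order $\epsilon^{-d/(2p)}\ln^{k-2}(1/\epsilon)$. This settles $k\le3$, and is negligible for $k\ge4$.

For $k\ge4$, take $\lfloor k/2\rfloor$ translates of a fixed pair, with successive displacements $v_l$. The score is at least $c\prod_lw(|v_l|)$, so Eq.~\eqref{eq:count} gives the required lower bound.

For the upper bound, fix a partition of $\alpha$ into $n\ge2$ blocks. Go through the edges of a minimal spanning tree of $\alpha$ in order of increasing length. Call an edge a \emph{link} if it joins blocks not yet connected by earlier links. There are $n-1$ links. Let $\ell$ be the greatest length of any other edge. On the tree path between two sites of the same block, the edge examined last is not a link, because its ends are already connected through that block. Every block therefore has diameter at most $k\ell$.

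Call the edges of the minimal spanning trees of the blocks \emph{inner} edges. The diameter bound gives $w(\ell)\le C\prod_{\rm inner}w^{1/k}$, and hence
\[
t_\alpha\prod_Bt_B\le C\prod_{\rm links}w\ \prod_{\rm inner}w^{1+1/k}.
\]
Links and inner edges together form a spanning tree of $\alpha$. Apply Eq.~\eqref{eq:count} to the links, and then sum over the inner vectors. These sums converge, since $\sum_v(1+|v|)^{-d(1+1/k)}<\infty$. The count is at most $C\epsilon^{-d/p}\ln^{n-2}(1/\epsilon)$ with $n\le\lfloor k/2\rfloor$. This proves Eq.~\eqref{eq:rate}.

For comparison, keeping all figures of diameter at most $L$ uses $M\asymp L^{d(k-1)}$ SDFs. The omitted pairs (for $k\le3$) or double pairs (for $k\ge4$) alone give
\[
\Delta\ge cL^{d(1/2-\zeta)}\asymp M^{(1/2-\zeta)/(k-1)} .
\]
Ranking by score thus improves the convergence exponent of a common diameter cutoff by a factor of at least $k-1$.

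\section{Conclusions}

We have extended the selection of SDFs from the second-order term for binary pairs to the exact canonical average for multicomponent systems with multisite figures. A geometric score determines the error of every selection up to constant factors, and yields near-optimal sets and their sharp rate of convergence. Order $\lfloor k/2\rfloor+1$ in $\beta$ is necessary and sufficient for a uniformly accurate criterion. The closed-path criterion, once its cross term is restored, is therefore justified for pairs and extends to triplets, but not to larger figures.

These results concern a pair coordination in the thermodynamic limit, with summable interactions of prescribed decay and $\beta\le\beta_0$. We have not evaluated $\beta_0$ or the other constants numerically. Extending the bounds to the ordering temperature, and realizing the selected correlations in small cells, remain open.

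\end{document}
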